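\documentclass{amsart}

\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\M}{\mathbb{M}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cf}{\mathrm{cf}}

\title{Singular local character in NTP$_{2}$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that if $T$ is NTP$_{2}$ and $|T| < \cf(\mu) < \mu$, then every type over a model of size $\mu$ does not fork over some smaller model. This answers a question of Kaplan and Simon and characterizes NTP$_{2}$. We also show that NTP$_{2}$ theories with definable Skolem functions are resilient.
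\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Local character of forking says that a type over a large set is controlled by a small part of that set. Say that a complete theory $T$ has \emph{local character at} a cardinal $\mu > |T|$ if, for every $M \models T$ of size $\mu$ and every type $p \in S(M)$ in finitely many variables, there is $N \prec M$ with $|N| < \mu$ over which $p$ does not fork. For regular $\mu$, this is one of the standard ways of saying that $T$ is simple in the sense of Shelah \cite{Sh93}. In particular, it fails as soon as $T$ defines an infinite linear order.

At singular cardinals, orders are no longer an obstacle. A type over a dense linear order $M$ does not fork over any submodel that approaches the corresponding cut from both sides. The cofinalities of the two sides are not singular, so if $|M|$ is singular, such a submodel may be chosen smaller than $M$. Kaplan and Simon \cite[Theorem 5.1]{KS} extended this to all NIP theories: if $|T| < \cf(\mu) < \mu$, then any type over a model of size $\mu$ is finitely satisfiable in a smaller model. They asked whether the same holds in NTP$_{2}$ theories, with non-forking in place of finite satisfiability. Our main theorem gives a positive answer, together with a converse.

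\begin{thm}\label{main}
Suppose $|T| < \cf(\mu) < \mu$. Then $T$ has local character at $\mu$ if and only if $T$ is NTP$_{2}$.
\end{thm}

Thus a single condition defines simplicity at regular cardinals and NTP$_{2}$ at singular cardinals of large cofinality. The proof is in ZFC and makes no saturation assumption on the model. Chernikov \cite{Ch} had earlier characterized NTP$_{2}$ by bounding the number of members of a strictly invariant sequence that a tuple can fork with. In our situation the forking formulas are handed to us by an arbitrary type, and nothing makes their parameters strictly independent.

Our use of singularity resembles that in the work of Kaplan, Ramsey, and Shelah on exact saturation \cite{KRS}, which builds on \cite{KSS}. They write a set of size $\mu$ as an increasing union of $\cf(\mu)$ smaller sets and attach to each level an indiscernible sequence which that level \emph{respects}. Any given tuple appears at some level, and is then harmless for the sequences attached to all later levels. We attach to each level a formula that divides over it. There are only $\cf(\mu)$ such formulas, so we may add all of them to the base and repeat. If local character fails, this produces long consistent families of formulas, each of which divides over the Skolem hull of the parameters of the others.

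Such families cannot exist in the \emph{resilient} theories of Ben Yaacov and Chernikov \cite{BYC}, a subclass of the NTP$_{2}$ theories containing the simple and the NIP theories. They asked whether every NTP$_{2}$ theory is resilient. The difficulty is that the sequences witnessing dividing need not be mutually indiscernible, so they need not form an array witnessing TP$_{2}$. We get around this by applying NTP$_{2}$ a second time, to formulas whose free variable ranges over the \emph{parameters} of the original formula. Our argument needs the Skolem hulls. It gives resilience for NTP$_{2}$ theories with definable Skolem functions, but does not settle the general case.

In section 2, we give a criterion for TP$_{2}$ in terms of the intersection patterns of subtrees of a finite tree. In section 3, we show that long families of the kind just described give rise to all such patterns. In section 4, we prove Theorem \ref{main} and show that the hypothesis on the cofinality cannot be dropped.

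\section{Subtree patterns}

\subsection{Basic definitions}

Throughout, $T$ is a complete $L$-theory with infinite models and $\M$ is a monster model of $T$. Variables and parameters are finite tuples unless we say otherwise. Given a formula $\varphi(x;y)$, we call a family $(a_{j})_{j \in J}$ \emph{$k$-inconsistent} if $\{\varphi(x;a_{j}) : j \in J_{0}\}$ is inconsistent for every $J_{0} \subseteq J$ of size $k$.

\begin{defn}
The formula $\varphi(x;y)$ has TP$_{2}$ if there is $k$ such that, for every $n$, there is an array $(a_{i,j})_{i,j<n}$ satisfying:
\begin{enumerate}
\item Each row $(a_{i,j})_{j<n}$ is $k$-inconsistent.
\item For each $f : n \to n$, the set $\{\varphi(x;a_{i,f(i)}) : i<n\}$ is consistent.
\end{enumerate}
The theory $T$ is NTP$_{2}$ if no formula has TP$_{2}$.
\end{defn}

By compactness, this agrees with the usual definition by an infinite array. Allowing $\varphi$ to have additional parameters makes no difference, since they can be absorbed into the array.

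By a \emph{tree} we mean a finite partial order $(S,\unlhd)$ with a least element, in which the predecessors of each node are linearly ordered. A \emph{subtree} is a subset $S'$ with a least element $r$, called its \emph{root}, such that $r \unlhd \eta \unlhd \nu$ and $\nu \in S'$ imply $\eta \in S'$.

\begin{defn}\label{pattern}
A \emph{pattern} $\mathcal{P}$ consists of a tree $S$, a finite set $V$ of \emph{indices} and, for each $v \in V$, a subtree $S_{v}$ with root $r_{v}$ and an integer $m_{v} \geq 1$, the \emph{weight} of $v$. We write $u \prec v$ if $r_{u} \unlhd r_{v}$ and $r_{v} \notin S_{u}$. The pattern is \emph{thin} if all weights are $1$.

Let $\Phi(x;y)$ be a formula, possibly with parameters, and write $b \perp b'$ if $\Phi(x;b) \wedge \Phi(x;b')$ is inconsistent. A \emph{realization} of $\mathcal{P}$ by $\Phi$ is a family $(b_{v,l} : v \in V,\ l<m_{v})$ such that:
\begin{enumerate}
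\item If $l<l'<m_{v}$, then $b_{v,l} \perp b_{v,l'}$.
\item If $u \prec v$, then $b_{u,l} \perp b_{v,l'}$ for all $l<m_{u}$ and $l'<m_{v}$.
\item For every $\nu \in S$ and every choice of $l(v)<m_{v}$ for $v \in V$, the set
$$
\{\Phi(x;b_{v,l(v)}) : v \in V,\ \nu \in S_{v}\}
$$
is consistent.
\end{enumerate}
We say $\Phi$ has the \emph{subtree property} if it realizes every thin pattern.
\end{defn}

\begin{rem}
The motivating example is the formula $x \in y$, where $x$ ranges over the nodes of a large tree and $y$ over its subtrees. Intersection graphs of subtrees are chordal \cite{Gav}, so they have no induced $4$-cycle. For this formula, then, there is not even a $2 \times 2$ array with inconsistent rows and consistent paths. This is why the proof below has to consider formulas other than $\Phi$.
\end{rem}

\subsection{A criterion for TP$_{2}$}

\begin{prop}\label{weights}
Suppose $T$ is NTP$_{2}$ and $\Phi(x;y)$ has the subtree property. Then $\Phi$ realizes every pattern.
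\end{prop}

\begin{proof}
We argue by induction on the largest weight in the pattern and, within that, on the number of indices of this weight. Thin patterns are realized by hypothesis, so let $\mathcal{P}$ be a pattern whose largest weight is $N+1$, where $N \geq 1$.

Among the indices of weight $N+1$, choose $v$ so that $r = r_{v}$ is $\unlhd$-maximal. Put
$$
C = \{\nu \in S : r \unlhd \nu\}, \qquad V^{+} = \{u \in V : r \lhd r_{u}\}, \qquad V^{-} = V \setminus (V^{+} \cup \{v\}).
$$
Every index in $V^{+}$ has weight at most $N$. If $u \in V^{-}$ and $S_{u}$ meets $C$, then $r_{u}$ is comparable with $r$, so $r_{u} \unlhd r$ and hence $r \in S_{u}$.

Let $\mathcal{P}^{\circ}$ be the result of changing the weight of $v$ to $1$. Being a realization of $\mathcal{P}^{\circ}$ is expressed by a formula $\rho(y;z^{-},z^{+})$, where $y$ stands for the tuple assigned to $v$, and $z^{-}$ and $z^{+}$ for those assigned to $V^{-}$ and $V^{+}$. Each instance of clauses (2) and (3) of Definition \ref{pattern} mentions at most one of the tuples assigned to $v$. Therefore:
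\begin{itemize}
\item[$(*)$] If $\models \rho(b_{l};c^{-},c^{+})$ for all $l \leq N$, and $b_{l} \perp b_{l'}$ for all $l<l' \leq N$, then $(b_{l})_{l \leq N}$, $c^{-}$, and $c^{+}$ together realize $\mathcal{P}$.
\end{itemize}
We will apply NTP$_{2}$ to the formula
$$
\psi(y;z^{-},z^{+},y_{0},\ldots,y_{N-1}) = \rho(y;z^{-},z^{+}) \wedge \bigwedge_{l<N} y \perp y_{l}.
$$

Fix $n \geq 1$. We define an auxiliary pattern $\mathcal{P}_{n}$. To form its tree, delete $C \setminus \{r\}$ from $S$ and attach above $r$ the $n$ pairwise incomparable chains
$$
s_{i,0} \lhd s_{i,1} \lhd \cdots \lhd s_{i,n} \qquad (i<n).
$$
Then, for all $i,j<n$, attach a copy $C^{i,j}$ of $C$ whose root is a new immediate successor of $s_{i,j}$. For $X \subseteq C$, write $X^{i,j}$ for its copy in $C^{i,j}$. The indices of $\mathcal{P}_{n}$ are of four kinds:
\begin{enumerate}
\item[(a)] Each $u \in V^{-}$, with its old weight. If $r \notin S_{u}$, its subtree is unchanged. If $r \in S_{u}$, its subtree consists of $S_{u} \setminus C$, the node $r$, all the nodes $s_{i,j}$, and all the sets $(S_{u} \cap C)^{i,j}$.
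\item[(b)] For $u \in V^{+}$ and $i,j<n$, an index $u^{i,j}$ of weight $m_{u}$ with subtree $(S_{u})^{i,j}$.
\item[(c)] For $f : n \to n$, an index $v_{f}$ of weight $1$ with subtree
$$
\{r\} \cup \{s_{i,j} : i<n,\ j \leq f(i)\} \cup \bigcup_{i<n} (S_{v})^{i,f(i)}.
$$
\item[(d)] For $i,j<n$, an index $v_{i,j}$ of weight $N$ with subtree
$$
\{s_{i,j'} : j<j' \leq n\} \cup \bigcup_{j<j'<n} (S_{v})^{i,j'}.
$$
\end{enumerate}
No weight in $\mathcal{P}_{n}$ exceeds $N+1$, and $\mathcal{P}_{n}$ has one index of weight $N+1$ fewer than $\mathcal{P}$. By induction, it has a realization. Let $c^{-}$ list the tuples assigned to the indices of kind (a), let $c^{+}_{i,j}$ list those assigned to the indices $u^{i,j}$, let $b_{f}$ be assigned to $v_{f}$, and let $d_{i,j} = (d_{i,j,l})_{l<N}$ be assigned to $v_{i,j}$.

\begin{claim}\label{copies}
Suppose $i,j'<n$. If $f(i) = j'$, then $\models \rho(b_{f};c^{-},c^{+}_{i,j'})$. If $j<j'$ and $l<N$, then $\models \rho(d_{i,j,l};c^{-},c^{+}_{i,j'})$.
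\end{claim}

\noindent\emph{Proof of claim}: Let $v'$ be $v_{f}$ in the first case and $v_{i,j}$ in the second. Put $u' = u$ for $u \in V^{-}$ and $u' = u^{i,j'}$ for $u \in V^{+}$. Write $S'_{u}$ for the subtree of $u'$ in $\mathcal{P}_{n}$ and $r'_{u}$ for its root. Let $e$ be the order-preserving map from $S$ to the tree of $\mathcal{P}_{n}$ which fixes $S \setminus C$ pointwise and copies $C$ onto $C^{i,j'}$. By construction,
$$
\nu \in S_{u} \iff e(\nu) \in S'_{u} \qquad (\nu \in S,\ u \in V).
$$
So clause (3) for $\mathcal{P}^{\circ}$ at $\nu$ follows from clause (3) for $\mathcal{P}_{n}$ at $e(\nu)$. Clause (1) is inherited from $\mathcal{P}_{n}$.

For clause (2), it is enough to see that $u \prec t$ implies $u' \prec t'$. If $r_{t} \neq r$, then $r'_{t} = e(r_{t})$. This node is not in $S'_{u}$, and $r'_{u} \unlhd e(r_{u}) \unlhd e(r_{t})$. If $r_{t} = r$, then $r_{u} \lhd r$ and $r \notin S_{u}$, so $S'_{u} = S_{u} \subseteq S \setminus C$. As $r \unlhd r'_{t}$, we again get $u' \prec t'$. This proves the claim.

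\medskip

The subtree of $v_{i,f(i)}$ has root $s_{i,f(i)+1}$, which lies above $r$ and outside the subtree of $v_{f}$. Hence $v_{f} \prec v_{i,f(i)}$. Together with Claim \ref{copies}, this shows that for every $f : n \to n$,
$$
b_{f} \models \{\psi(y;c^{-},c^{+}_{i,f(i)},d_{i,f(i)}) : i<n\}.
$$
The formula $\psi$ does not depend on $n$ and does not have TP$_{2}$. So, for some $n$, there is a row of this array that is not $2$-inconsistent. That is, there are $i<n$, $j<j'<n$, and a tuple $b$ with
$$
\models \psi(b;c^{-},c^{+}_{i,j},d_{i,j}) \wedge \psi(b;c^{-},c^{+}_{i,j'},d_{i,j'}).
$$
By the first conjunct and clause (1) for $v_{i,j}$, any two of the $N+1$ tuples $b,d_{i,j,0},\ldots,d_{i,j,N-1}$ are related by $\perp$. By the second conjunct and Claim \ref{copies}, all of them satisfy $\rho(y;c^{-},c^{+}_{i,j'})$. Now $(*)$ gives a realization of $\mathcal{P}$.
\end{proof}

\begin{thm}\label{criterion}
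If some formula has the subtree property, then $T$ has TP$_{2}$.
\end{thm}

\begin{proof}
Suppose $\Phi$ has the subtree property and $T$ is NTP$_{2}$. By Proposition \ref{weights}, for each $n$, $\Phi$ realizes the pattern with a single node and $n$ indices of weight $n$. Such a realization is an $n \times n$ array with $2$-inconsistent rows and consistent paths. So $\Phi$ has TP$_{2}$, a contradiction.
\end{proof}

\section{Mutual dividing}

In this section, we fix a complete expansion $T^{*}$ of $T$ with Skolem functions and take $\M$ to be the reduct of a monster model of $T^{*}$. We write $\Sk(A)$ for the Skolem hull of $A$, which is an elementary submodel of $\M$. We do not assume that $T^{*}$ is NTP$_{2}$. Types, dividing, and automorphisms are always taken in the language $L$.

We also fix an $L$-formula $\varphi(x;y)$ and $k \geq 2$, and $k$-inconsistency will refer to $\varphi$. Recall that $\varphi(x;a)$ \emph{$k$-divides} over $A$ if there is an infinite $k$-inconsistent family of realizations of $\tp(a/A)$. By compactness, this holds if and only if it holds over each finite tuple $c$ from $A$, and ``$\varphi(x;a)$ $k$-divides over $c$'' is a type-definable condition on $(a,c)$.

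\begin{defn}
A sequence $\langle a_{t} : t \in I \rangle$ is \emph{mutually dividing} over $B$ if, for each $t \in I$, the formula $\varphi(x;a_{t})$ $k$-divides over $\Sk(Ba_{\neq t})$. We omit $B$ when it is empty.
\end{defn}

\begin{thm}\label{bound}
If $T$ is NTP$_{2}$, there is $n<\omega$ such that $\{\varphi(x;a_{t}) : t<n\}$ is inconsistent for every mutually dividing sequence $\langle a_{t} : t<n \rangle$.
\end{thm}

For the next two subsections, we assume that $T$ is NTP$_{2}$ and that there is no such $n$. We will find a formula with the subtree property.

\subsection{Guards}

Given an array $g = (g_{i,j})_{i<d,j<m}$ and $f : d \to m$, let $\theta^{g}_{f}(x)$ be the formula $\bigwedge_{i<d} \varphi(x;g_{i,f(i)})$. Call $d<\omega$ \emph{attainable} if, for all $m,w \geq 1$, there are $g = (g_{i,j})_{i<d,j<m}$ and $\langle a_{t} : t<w \rangle$ such that:
\begin{enumerate}
\item[(i)] Each row of $g$ is $k$-inconsistent.
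\item[(ii)] $\langle a_{t} : t<w \rangle$ is mutually dividing over $g$.
\item[(iii)] For each $f : d \to m$, the set $\{\theta^{g}_{f}(x)\} \cup \{\varphi(x;a_{t}) : t<w\}$ is consistent.
\end{enumerate}
By assumption $0$ is attainable. Since $\varphi$ does not have TP$_{2}$, not every number is attainable. Fix an attainable $d$ such that $d+1$ is not attainable, and fix $m$ and $w$ witnessing the failure for $d+1$.

Conditions (i)--(iii) are type-definable in $T^{*}$. By compactness, we may therefore fix a $d \times m$ array $g$ and an infinite sequence $\langle a_{t} : t<\omega \rangle$ satisfying them, with $\omega$ in place of $w$. Cut the sequence into blocks $b_{s} = (a_{sw},\ldots,a_{sw+w-1})$ for $s<\omega$, and for $Q \subseteq \omega$ let
$$
N_{Q} = \Sk(g \cup \{b_{s} : s \in Q\}).
$$
Let $\overline{x}$ consist of one copy $x_{f}$ of $x$ for each $f : d \to m$, and define
$$
\Phi(\overline{x};y_{0},\ldots,y_{w-1}) = \bigwedge_{f : d \to m} \Big[ \theta^{g}_{f}(x_{f}) \wedge \bigwedge_{l<w} \varphi(x_{f};y_{l}) \Big].
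$$
By (iii), the set $\{\Phi(\overline{x};b_{s}) : s<\omega\}$ is consistent. From now on $\perp$ refers to this formula $\Phi$.

\begin{defn}
Suppose $e = (e_{0},\ldots,e_{w-1})$, where each $e_{l}$ is a $y$-tuple.
\begin{enumerate}
\item A $y$-tuple $c$ \emph{meets} $e$ if, for every $f : d \to m$, the formula
$$
\theta^{g}_{f}(x) \wedge \varphi(x;c) \wedge \bigwedge_{l<w} \varphi(x;e_{l})
$$
is consistent.
\item We say $e$ \emph{guards} a set $A$ if there is no $k$-inconsistent family $(c_{j})_{j<m}$ of tuples from $A$ all of which meet $e$.
\end{enumerate}
\end{defn}

Meeting is definable over $g$. Note that if some entry of $b_{s}$ does not meet $e$, then $b_{s} \perp e$.

\begin{lem}\label{blocks guard}
If $s \notin Q$, then $b_{s}$ guards $N_{Q}$.
\end{lem}

\begin{proof}
Suppose $(c_{j})_{j<m}$ is a $k$-inconsistent family from $N_{Q}$ whose members all meet $b_{s}$. Add it to $g$ as a new row, obtaining a $(d+1) \times m$ array $g'$. Then $g'$ and $b_{s}$ satisfy (i) and (iii). If $a_{t}$ is an entry of $b_{s}$, then $g'$ and the other entries of $b_{s}$ lie in $\Sk(ga_{\neq t})$, so (ii) holds too. This contradicts the choice of $m$ and $w$.
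\end{proof}

The next lemma moves a finite family away from some of the blocks while preserving its relation to the others. In the proof we replace the parameters of several dividing formulas one after another, a device familiar from the broom lemma of Chernikov and Kaplan \cite{CK}.

\begin{lem}\label{separation}
Suppose $P \subseteq Q \subseteq \omega$ are finite and $E$ is a finite family of tuples, each guarding $N_{P}$. Then there is $E' \equiv_{N_{P}} E$ such that, for every member $e$ of $E'$:
\begin{enumerate}
\item $e$ guards $N_{Q}$.
\item $b_{s} \perp e$ for all $s \in Q \setminus P$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\overline{c} = (c_{0},\ldots,c_{q-1})$ list the first entries of the blocks $b_{s}$ with $s \in Q \setminus P$.

\begin{claim}\label{reflect}
Every $\chi(y_{0},\ldots,y_{q-1}) \in \tp(\overline{c}/N_{P})$ has a solution in $N_{P}$ none of whose $q$ entries meets a member of $E$.
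\end{claim}

\noindent\emph{Proof of claim}: Let $m' = m|E|+1$. A member of $E$ is met by fewer than $m$ terms of any $k$-inconsistent family from $N_{P}$. Hence any such family of length $m'$ has a term which meets no member of $E$.

Define $L(N_{P})$-formulas $\chi_{i}(y_{0},\ldots,y_{q-1})$ by downward induction on $i \leq q$. Let $\chi_{q} = \chi$, and let $\chi_{i}$ say that there is a $k$-inconsistent family $(y'_{j})_{j<m'}$ such that
$$
\bigwedge_{j<m'} \chi_{i+1}(y_{0},\ldots,y_{i-1},y'_{j},y_{i+1},\ldots,y_{q-1}).
$$
By (ii), $\varphi(x;c_{i})$ $k$-divides over $N_{P}c_{\neq i}$. So $\models \chi_{i+1}(\overline{c})$ implies $\models \chi_{i}(\overline{c})$, and it follows that $\models \chi_{0}(\overline{c})$.

As $N_{P}$ is a model, it contains a solution of $\chi_{0}$. Given a solution of $\chi_{i}$ in $N_{P}$, choose the witnessing family in $N_{P}$, and replace the $i$th entry of the solution by a term of this family which meets no member of $E$. The result is a solution of $\chi_{i+1}$ in $N_{P}$ whose other entries are unchanged. After $q$ steps, we have the required solution of $\chi$. This proves the claim.

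\medskip

Let $\overline{n}$ be an infinite tuple enumerating $N_{Q}$, and let $\Sigma(\overline{y},\overline{z})$ consist of:
\begin{itemize}
\item The type $\tp(\overline{c},\overline{n}/N_{P})$.
\item Formulas saying that no $y_{i}$ meets a member of $E$.
\item Formulas saying that each member of $E$ guards the set enumerated by $\overline{z}$.
\end{itemize}
The formulas of the third kind hold under every assignment of the variables in $N_{P}$. Given $\chi'(\overline{y},\overline{z})$ of the first kind, apply Claim \ref{reflect} to $\exists \overline{z}\,\chi'(\overline{y},\overline{z})$ and choose the witnesses in $N_{P}$. This shows that $\Sigma$ is finitely satisfiable.

A realization of $\Sigma$ has the form $\sigma(\overline{c},\overline{n})$ for some $\sigma \in \mathrm{Aut}(\M/N_{P})$. Since $\sigma$ fixes $g$, the family $E' = \sigma^{-1}(E)$ is as desired.
\end{proof}

\subsection{Realizing thin patterns}

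\begin{prop}\label{thin}
The formula $\Phi$ has the subtree property.
\end{prop}

\begin{proof}
Given a thin pattern on a tree $S$ with least element $r$, let $V_{0} = \{v \in V : r \in S_{v}\}$. We prove the following by induction on $|S|$:
\begin{itemize}
\item[$(\dagger)$] For every injection $h : V_{0} \to \omega$, with range $Q$, there is a realization $(e_{v})_{v \in V}$ such that $e_{v} = b_{h(v)}$ for $v \in V_{0}$, and $e_{v}$ guards $N_{Q}$ for $v \in V \setminus V_{0}$.
\end{itemize}

Fix $h$ and set $e_{v} = b_{h(v)}$ for $v \in V_{0}$. Let $\nu$ be an immediate successor of $r$. Put $S^{\nu} = \{\eta \in S : \nu \unlhd \eta\}$ and let $V^{\nu}$ be the set of indices whose subtrees meet $S^{\nu}$. The subtrees $S_{v} \cap S^{\nu}$, for $v \in V^{\nu}$, form a thin pattern $\mathcal{P}^{\nu}$ on $S^{\nu}$. The indices whose subtrees contain $\nu$ are those in $V_{0} \cap V^{\nu}$ and those with $r_{v} = \nu$.

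Let $P = h(V_{0} \cap V^{\nu})$. Extend the restriction of $h$ to $V_{0} \cap V^{\nu}$ by assigning distinct numbers outside $Q$ to the indices with $r_{v} = \nu$, and apply the induction hypothesis to $\mathcal{P}^{\nu}$ and this injection. Let $E$ be the resulting family of tuples assigned to $V^{\nu} \setminus V_{0}$. Every member of $E$ guards $N_{P}$: this follows from Lemma \ref{blocks guard} when $r_{v} = \nu$, and from $(\dagger)$ otherwise.

Now let $(e_{v})_{v \in V^{\nu} \setminus V_{0}}$ be the family $E'$ given by Lemma \ref{separation}. Since $E' \equiv_{N_{P}} E$, the family $(e_{v})_{v \in V^{\nu}}$ still realizes $\mathcal{P}^{\nu}$.

We do this separately for each immediate successor $\nu$ of $r$. The sets $V^{\nu} \setminus V_{0}$ are disjoint and cover $V \setminus V_{0}$, so every $e_{v}$ has been defined, and those with $v \notin V_{0}$ guard $N_{Q}$. It remains to check the clauses of Definition \ref{pattern}. Clause (1) is vacuous. Clause (3) holds at $r$ because $\{\Phi(\overline{x};b_{s}) : s<\omega\}$ is consistent, and it holds on each $S^{\nu}$ because $\mathcal{P}^{\nu}$ is realized.

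For clause (2), suppose $u \prec v$. Then $r_{v} \neq r$, so $v \in V^{\nu} \setminus V_{0}$ for a unique $\nu$. If $u \in V^{\nu}$, then $u \prec v$ holds in $\mathcal{P}^{\nu}$, so $e_{u} \perp e_{v}$. If $u \notin V^{\nu}$, then $r_{u} \unlhd r_{v}$ forces $r_{u} = r$. In this case $h(u) \in Q \setminus P$, for the set $P$ associated with $\nu$, and $e_{u} \perp e_{v}$ by Lemma \ref{separation}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
If $T$ were NTP$_{2}$ and there were no such $n$, then Proposition \ref{thin} would give a formula with the subtree property. This contradicts Theorem \ref{criterion}.
\end{proof}

\section{Local character at singular cardinals}

\subsection{The main theorem}

We begin with a version for a single formula, which requires nothing of the cofinality.

\begin{prop}\label{local}
Suppose $T$ is NTP$_{2}$, $M \models T$ has singular cardinality $\mu > |T|$, and $p(x) \in S(M)$. For every $L$-formula $\varphi(x;y)$ and $k \geq 2$, there is $B \subseteq M$ with $|B|<\mu$ such that no formula $\varphi(x;a) \in p$ $k$-divides over $B$.
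\end{prop}

\begin{proof}
Suppose there is no such $B$. Expand $M$ by Skolem functions in a language of size $|T|$, and let $T^{*}$ be the theory of the expansion. Let $\kappa = \cf(\mu)$ and write $M = \bigcup_{i<\kappa} A_{i}$, where the sets $A_{i}$ increase and have size less than $\mu$.

By induction on $l<\omega$, choose a sequence $\langle c^{l}_{i} : i<\kappa \rangle$ from $M$ so that $\varphi(x;c^{l}_{i})$ belongs to $p$ and $k$-divides over
$$
\Sk\big(A_{i} \cup \{c^{l'}_{j} : l'<l,\ j<\kappa\}\big).
$$
This is possible because the displayed set is a subset of $M$ of size at most $|A_{i}| + \kappa + |T| < \mu$.

Given $n$, choose $i_{n-1},i_{n-2},\ldots,i_{0}<\kappa$, in that order, so that $c^{l'}_{i_{l'}}$ lies in $A_{i_{l}}$ whenever $l<l'<n$. Put $a_{l} = c^{l}_{i_{l}}$. The hull over which $\varphi(x;a_{l})$ was chosen to $k$-divide contains $a_{l'}$ for $l'<l$ by its definition, and for $l'>l$ by the choice of $i_{l}$. Thus $\langle a_{l} : l<n \rangle$ is mutually dividing. But $\{\varphi(x;a_{l}) : l<n\} \subseteq p$ is consistent and $n$ was arbitrary, contradicting Theorem \ref{bound}.
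\end{proof}

We will use the following two results.

\begin{fact}\label{facts}
\begin{enumerate}
\item If $T$ is NTP$_{2}$, then a formula that forks over a model divides over that model \cite{CK}.
\item If $\varphi(x;y)$ has TP$_{2}$ and $\mu$ is an infinite cardinal, then there are $k$ and an array $(a_{i,j})_{i<\mu,j<\omega}$ with $k$-inconsistent rows and consistent paths, in which each row is indiscernible over the union of the others (\cite[Lemma 2.2]{Ch} and compactness).
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $T$ is NTP$_{2}$, $|M| = \mu$, and $p(x) \in S(M)$. For each $\varphi(x;y)$ and $k$, let $B_{\varphi,k}$ be given by Proposition \ref{local}. Since $|T|<\cf(\mu)$, there is $N \prec M$ of size less than $\mu$ containing all of these sets. No formula in $p$ divides over $N$. By Fact \ref{facts}(1), $p$ does not fork over $N$.

Conversely, suppose $\varphi(x;y)$ has TP$_{2}$. Let $T^{*}$ be a Skolemization of $T$ of size $|T|$, and apply Fact \ref{facts}(2) to $\varphi$ in $T^{*}$. Let $M$ be the $L$-reduct of the Skolem hull of the resulting array. The rows are non-constant and mutually indiscernible, so $|M| = \mu$. Extend $\{\varphi(x;a_{i,0}) : i<\mu\}$ to a type $p \in S(M)$. Any $B \subseteq M$ of size less than $\mu$ lies in the Skolem hull of fewer than $\mu$ rows. If the $i$th row is not among them, then it is indiscernible over $B$ and witnesses that $\varphi(x;a_{i,0})$ divides over $B$. So $T$ does not have local character at $\mu$.
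\end{proof}

\begin{exmp}
The theorem fails without the assumption $\cf(\mu)>|T|$. Let $T$ be the model companion of the theory of countably many linear orders $<_{n}$. It eliminates quantifiers and is NIP. Let $\mu = \aleph_{\omega}$. For each $n$, take a dense linear order $I_{n}$ without endpoints, of size $\mu$, in which all open intervals have size $\mu$ and some cut has cofinality $\aleph_{n}$ on both sides. By induction, choose a dense subset $M \subseteq \prod_{n} I_{n}$ of size $\mu$ on which all the projections are injective. With $<_{n}$ induced by the $n$th projection, $M$ is a model of $T$.

Let $p \in S(M)$ be the type of an element lying in all of the chosen cuts. If $N \prec M$ and $|N|<\aleph_{n}$, then $p$ contains a formula $a <_{n} x <_{n} b$ such that the closed $<_{n}$-interval from $a$ to $b$ is disjoint from $N$. This formula divides over $N$.
\end{exmp}

\begin{rem}
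Kaplan, Ramsey, and Shelah show that a formula which \emph{shreds} over a set also forks over it, and that in an NTP$_{2}$ theory there may be no bound on the length of a shredding chain \cite[Sections 2.2 and 4.3]{KRS}. By Theorem \ref{main}, shredding in NTP$_{2}$ theories nevertheless has local character at every singular cardinal of cofinality greater than $|T|$.
\end{rem}

\subsection{Resilience}

Following \cite{BYC}, the theory $T$ is \emph{resilient} if $\{\varphi(x;a_{i}) : i \in \mathbb{Z}\}$ is inconsistent whenever $\langle a_{i} : i \in \mathbb{Z} \rangle$ is indiscernible and $\varphi(x;a_{0})$ divides over $a_{\neq 0}$.

\begin{cor}
An NTP$_{2}$ theory with definable Skolem functions is resilient.
\end{cor}

\begin{proof}
Take $T^{*}$ to be a definitional expansion of $T$, so that $\Sk(A) = \mathrm{dcl}(A)$. Suppose $\langle a_{i} : i \in \mathbb{Z} \rangle$ is indiscernible and $\varphi(x;a_{0})$ $k$-divides over $a_{\neq 0}$. Shifting the sequence, we see that each $\varphi(x;a_{i})$ $k$-divides over $a_{\neq i}$, and hence over $\mathrm{dcl}(a_{\neq i})$. So the sequence is mutually dividing and Theorem \ref{bound} applies.
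\end{proof}

For NIP theories, \cite[Theorem 5.1]{KS} also treats types over arbitrary sets. The filtration argument of Proposition \ref{local}, followed by the extraction of an indiscernible sequence, does the same for resilient theories. Our proof of Claim \ref{reflect}, however, takes place inside a model, and we do not know whether this can be avoided.

\begin{quest}
Suppose $T$ is NTP$_{2}$, $|T|<\cf(\mu)<\mu$, and $A$ is an arbitrary set of size $\mu$. Given $p \in S(A)$, is there $B \subseteq A$ with $|B|<\mu$ over which $p$ does not divide?
\end{quest}

\end{document}
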